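\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title[The threshold $7$ for Sudler products]{On the threshold $7$ for Sudler products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_N(\alpha)=\prod_{r=1}^N 2\lvert\sin\pi r\alpha\rvert$. Hauke showed with computer assistance that $\liminf_{N\to\infty}P_N(\alpha)=0$ and $\limsup_{N\to\infty}P_N(\alpha)/N=\infty$ for every irrational $\alpha$ with infinitely many partial quotients of size at least $7$. We give a short, self-contained proof that needs no computer and treats all such $\alpha$, badly approximable or not, at once. Integrating $\log\lvert 2\sin\pi t\rvert$ over the partition of the circle from the three-distance theorem yields an inequality between the Sudler products at two consecutive convergent denominators. The theorem then comes down to $2\pi+\gamma<7$, where $\gamma$ is Euler's constant.
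\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

Let $\alpha=[a_0;a_1,a_2,\ldots]$ be irrational, with convergents $p_k/q_k$. This note concerns the extreme values of the Sudler product
\[
P_N(\alpha):=\prod_{r=1}^N 2\lvert\sin\pi r\alpha\rvert,\qquad N\gs 1.
\]

Erd\H os and Szekeres \cite{ES} proved that $\liminf_{N\to\infty}P_N(\alpha)=0$ almost everywhere and asked whether there is any exception. Lubinsky \cite{Lub} ruled out all $\alpha$ with unbounded partial quotients. Exceptions do exist: Grepstad, Kaltenb\"ock and Neum\"uller \cite{GKN} showed that the Golden Ratio is one, and by work of Aistleitner, Technau and Zafeiropoulos \cite{ATZ}, so is $[0;b,b,\ldots]$ precisely when $b\ls 5$. Grepstad, Neum\"uller and Zafeiropoulos \cite{GNZ} ruled out the quadratic irrationals with $\limsup_{k}a_k\gs 23$. Hauke \cite[Theorem 1]{Hauke} then obtained the following result.

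\begin{thm}[Hauke]\label{main}
If $\alpha$ is irrational and $a_k\gs 7$ for infinitely many $k$, then
\[
\liminf_{N\to\infty}P_N(\alpha)=0,\qquad \limsup_{N\to\infty}\frac{P_N(\alpha)}{N}=\infty.
\]
\end{thm}

In a separate theorem, which we do not reprove, Hauke showed that both conclusions fail for $[0;\overline{6,5,5}]$, so the number $7$ cannot be lowered. Gayfulin and Hauke \cite{GH} later showed that they fail for every $\alpha$ with $\limsup_k a_k\ls 3$.

The only proof of Theorem \ref{main} known to us is the original one. It approximates perturbed Sudler products by auxiliary products, by means of discrepancy estimates, and is then left with a sum of the form $\sum_n(\frac12-\{nq_{k-1}/q_k\})/n$. The tail of this sum is bounded with an explicit estimate of Pinner. For $7\ls\limsup_k a_k<18$, the initial part is bounded by computer; the hardest case requires $4000$ terms on a grid of mesh $1/360000$, from which neighbourhoods of certain rationals are removed. Unbounded partial quotients are covered by quoting \cite{Lub}, and the assertion on the $\limsup$ by quoting Aistleitner and Borda \cite{AB1}.

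We give a proof that uses none of these ingredients. Instead of estimating a single product $P_{q_k}(\alpha)$, we estimate two consecutive ones together. No sum of fractional parts arises, and the bounds are independent of $a_1,\ldots,a_k$ up to a negligible error.

\begin{thm}\label{two}
Let $\alpha$ be irrational, $k\gs 3$ and $x_k:=[0;a_{k+1},a_{k+2},\ldots]$.
\begin{enumerate}[(i)]
\item If $x_k\ls 2/3$, then, with an absolute implied constant,
\[
\log P_{q_k}(\alpha)+x_k\log P_{q_{k-1}}(\alpha)\ls\log\frac{2\pi}{\Gamma(x_k)}+\mathcal O\big(q_k^{-2}\big).
\]
\item Whatever the value of $x_k$,
\[
\max\left\{\frac{P_{q_k-1}(\alpha)}{q_k},\ \frac{P_{q_{k-1}-1}(\alpha)}{q_{k-1}}\right\}>\frac1{2\pi}.
\]
\end{enumerate}
\end{thm}

Part (i) shows where the number $7$ comes from, since $\Gamma(1/6)<2\pi<\Gamma(1/7)$. Part (ii) is an explicit form of the bound $\limsup_N P_N(\alpha)/N>0$, which goes back to \cite{Lub} (see also \cite{AB1}).

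Several ideas below are taken from earlier work. Perturbed Sudler products were introduced in \cite{GKN,ATZ}, and symmetric factors were already paired by Verschueren and Mestel \cite{VM}. Lemma \ref{soft}(i) is a variant of the criteria in \cite[Lemma 1]{ATZ}, \cite[Theorem 2]{GNZ} and \cite[Lemma 6]{Hauke}, and Lemma \ref{soft}(ii) is a weak form of the reflection principle of \cite{AB1,ATZ}. A compensation between the indices $k$ and $k-1$ was observed by Aistleitner and Borda \cite{AB2}, and it also appears in the last case of Hauke's proof. The partition in Lemma \ref{tiling} is classical. The new step is to integrate over this partition in order to obtain Theorem \ref{two}.

\subsection{Directions for further research}

\begin{itemize}
\item Our argument also covers some $\alpha$ with $\limsup_k a_k=6$, see Remark \ref{six}. Gayfulin and Hauke \cite{GH} expect that infinitely many occurrences of the block $(1,6,1)$ force $\liminf_N P_N(\alpha)=0$. One could approach such blocks by combining Theorem \ref{two}(i) with a lower bound on $P_{q_{k-1}}(\alpha)$ that takes $a_k$ into account.
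\item Proposition \ref{product} is an exact formula, but we only use a lower bound on the gaps between its zeros. Does a finer description of these gaps allow one to treat $[0;\overline{6,5,5}]$ by hand?
\end{itemize}

\subsection{Structure of the paper}

Section \ref{prereq} lists the classical facts we need and derives a product formula for perturbed Sudler products. In Section \ref{secmain} we deduce Theorem \ref{main} from Theorem \ref{two}, which is proven in Section \ref{sectwo}.

\section{Prerequisites}\label{prereq}

\subsection{Notation}

The irrational $\alpha$ is fixed from now on, and we abbreviate $P_N=P_N(\alpha)$. All these numbers are positive. As usual, $\{y\}=y-\lfloor y\rfloor$ and $\|y\|=\operatorname{dist}(y,\mathbb Z)$. Constants implied by $\mathcal O$ are absolute.

\subsection{Continued fractions}

Put $\delta_k:=\lvert q_k\alpha-p_k\rvert$. This sequence decreases strictly to $0$. For $k\gs1$, the integers $q_k$ and $q_{k-1}$ are coprime, and (see e.g. \cite{RS})
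\begin{gather}
q_k\alpha\equiv(-1)^k\delta_k \pmod 1,\qquad \frac{\delta_k}{\delta_{k-1}}=x_k<\frac1{a_{k+1}},\label{cf1}\\
q_k\delta_{k-1}+q_{k-1}\delta_k=1,\label{cf2}\\
\|r\alpha\|\gs\delta_{k-1}\quad\text{for } 0<r<q_k.\label{cf3}
\end{gather}
We also need the case of the three-distance theorem in which only two distances occur.

\begin{lem}\label{tiling}
Let $k\gs 2$ and $\sigma=(-1)^k$. The arcs
\[
r\alpha-\sigma[0,\delta_{k-1}]\quad(0\ls r<q_k),\qquad r\alpha+\sigma[0,\delta_k]\quad(0\ls r<q_{k-1})
\]
cover $\mathbb R/\mathbb Z$ and have disjoint interiors.
\end{lem}

\begin{proof}
On $\{0,\ldots,q_k+q_{k-1}-1\}$, send $j$ to $j-q_{k-1}$ if $j\gs q_{k-1}$, and to $j+q_k$ otherwise. This is addition of $q_k$ modulo $q_k+q_{k-1}$, so by coprimality it is a single cycle. As $j$ runs once through the cycle, the point $j\alpha$ makes $q_k$ steps of size $\sigma\delta_{k-1}$ and $q_{k-1}$ steps of size $\sigma\delta_k$, by \eqref{cf1}. These steps sweep out the listed arcs. They all have the same direction, and their total length is $1$ by \eqref{cf2}.
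\end{proof}

\subsection{The sine and Gamma functions}

We use the integral $\int_0^1\log(2\sin\pi t)\,dt=0$ and Euler's sine product in the form
\begin{equation}\label{euler}
\frac{\sin\pi(y+t)}{\sin\pi y}=\prod_{m=0}^\infty\Big(1+\frac t{m+y}\Big)\Big(1-\frac t{m+1-y}\Big),\qquad 0<y<1,\ t\in\mathbb R.
\end{equation}
We further need the following consequence of the Weierstrass product for $\Gamma$, as well as Raabe's formula (see e.g. \cite[Chapter XII]{WW}):
\begin{align}
\prod_{n=1}^\infty\frac{(n+u)(n+x-u)}{n(n+x)}&=\frac{\Gamma(1+x)}{\Gamma(1+u)\Gamma(1+x-u)},&& x>0,\ 0\ls u\ls1,\label{gammaprod}\\
\int_x^{x+1}\log\Gamma(t)\,dt&=\tfrac12\log2\pi+x\log x-x,&& x>0.\label{raabe}
\end{align}
Finally, $\Gamma$ is convex and $\Gamma'(1)=-\gamma=-0.577\ldots$, whence
\begin{equation}\label{tangent}
\Gamma(x)=\frac{\Gamma(1+x)}x\gs\frac1x-\gamma,\qquad x>0.
\end{equation}

\subsection{Perturbed Sudler products}

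For $k\gs2$, let
\[
Q_k(t):=\prod_{r=1}^{q_k-1}2\big\lvert\sin\pi\big(r\alpha-(-1)^kt\big)\big\rvert,
\]
so that $Q_k(0)=P_{q_k-1}$. The zeros of $Q_k$ lie symmetrically about $\delta_k/2$ and are at least $\delta_{k-1}$ apart. This leads to the following formula.

\begin{prop}\label{product}
Let $k\gs2$ and $x=x_k$. There are numbers $\lambda_n$ with $0<\lambda_n\ls\frac1{n(n+x)}$ such that
\begin{equation}\label{prodformula}
Q_k(\delta_{k-1}u)=P_{q_k-1}\prod_{n=1}^\infty\big(1+\lambda_nu(x-u)\big),\qquad 0\ls u\ls1.
\end{equation}
All factors on the right are positive.
\end{prop}

\begin{proof}
For $0<r<q_k$ put $y_r:=\{(-1)^{k-1}r\alpha\}$, so that $Q_k(t)=\prod_r2\lvert\sin\pi(y_r+t)\rvert$. By \eqref{cf1} we have $1-y_{q_k-r}\equiv y_r+\delta_k\pmod 1$. Both sides lie in $(0,1)$, because $y_r\ls1-\delta_{k-1}$ by \eqref{cf3}. Hence
\[
1-y_{q_k-r}=y_r+\delta_k.
\]
Let $z_1<z_2<\cdots$ be the numbers $m+y_r$ with $m\gs0$ an integer and $0<r<q_k$. By \eqref{cf3}, $z_1\gs\delta_{k-1}$ and $z_{n+1}-z_n\gs\delta_{k-1}$, so $z_n\gs n\delta_{k-1}$. Apply \eqref{euler} to each $y_r$, and pair the first bracket for $r$ with the second bracket for $q_k-r$. This gives
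\[
\frac{Q_k(t)}{Q_k(0)}=\prod_{n=1}^\infty\Big\lvert\Big(1+\frac t{z_n}\Big)\Big(1-\frac t{z_n+\delta_k}\Big)\Big\rvert=\prod_{n=1}^\infty\Big\lvert1+\frac{t(\delta_k-t)}{z_n(z_n+\delta_k)}\Big\rvert.
\]
Now substitute $t=\delta_{k-1}u$ and set $\lambda_n:=\delta_{k-1}^2/(z_n(z_n+\delta_k))\ls 1/(n(n+x))$. The factors are positive since $\lambda_n<1$ and $u(x-u)>-1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

The next lemma reduces both assertions to the behaviour of $P_N$ at $N=q_k$ and $N=q_k-1$.

\begin{lem}\label{soft}
Let $\mu:=\inf_{N\gs1}P_N$.
\begin{enumerate}[(i)]
\item If $\mu>0$, then $\liminf_{k\to\infty}P_{q_k}\gs1$.
\item If $\mu=0$ and $c:=\limsup_{k\to\infty}P_{q_k-1}/q_k>0$, then $\limsup_{N\to\infty}P_N/N=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $m\gs1$. Since $\|q_k\alpha\|\to0$, both
\[
\frac{P_{q_k+m}}{P_{q_k}}=\prod_{r=1}^m2\lvert\sin\pi(q_k+r)\alpha\rvert\qquad\text{and}\qquad\frac{P_{q_k-1}}{P_{q_k-1-m}}=\prod_{r=1}^m2\lvert\sin\pi(q_k-r)\alpha\rvert
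\]
tend to $P_m$ as $k\to\infty$. The first limit gives $\liminf_kP_{q_k}\gs\mu/P_m$, and the second gives $\limsup_NP_N/N\gs c/P_m$. Both claims follow by choosing $m$ with $P_m$ arbitrarily close to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{two}]
For the infinitely many $k$ with $a_{k+1}\gs7$, we have $x_k<1/7$, so \eqref{tangent} gives $\Gamma(x_k)>7-\gamma>6.4$. By Theorem \ref{two}(i),
\[
\liminf_{k\to\infty}\big(\log P_{q_k}+x_k\log P_{q_{k-1}}\big)\ls\log\frac{2\pi}{6.4}<0.
\]
As $0<x_k<1$, this forces $\liminf_kP_{q_k}<1$, and Lemma \ref{soft}(i) shows that $\mu=0$. Every $P_N$ is positive, so $\liminf_NP_N=0$. By Theorem \ref{two}(ii) we have $c\gs1/(2\pi)$, and Lemma \ref{soft}(ii) yields $\limsup_NP_N/N=\infty$.
\end{proof}

\begin{rmk}\label{six}
The same proof works whenever $\limsup_k\Gamma(x_k)>2\pi$. Since $\Gamma$ decreases on $(0,1)$ and $\Gamma(4/27)=6.30\ldots$, the conclusions of Theorem \ref{main} therefore also hold if blocks $(6,1,b)$ with $b\gs3$ occur infinitely often among the partial quotients of $\alpha$.
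\end{rmk}

\section{Proof of Theorem \ref{two}}\label{sectwo}

We first read off three bounds from Proposition \ref{product}.

\begin{lem}\label{bounds}
Let $k\gs2$ and $x=x_k$.
\begin{enumerate}[(i)]
\item For $0\ls t\ls\delta_k$, we have $Q_k(t)\gs P_{q_k-1}$.
\item For $0\ls t\ls\delta_{k-1}$, we have $Q_k(t)\ls eP_{q_k-1}$.
\item If $x\ls2/3$, then
\[
\int_0^1\log Q_k(\delta_{k-1}u)\,du\gs\log P_{q_k-1}+\log\frac{\Gamma(1+x)}{2\pi}+1+x-x\log x.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $0\ls u\ls x$, every factor of the infinite product in \eqref{prodformula} is at least $1$, which gives (i). Since $u(x-u)\ls1/4$, that product is at most $\exp(\frac14\sum_nn^{-2})<e$, which gives (ii).

For (iii), consider
\[
\varphi(\lambda):=\int_0^1\log\big(1+\lambda u(x-u)\big)\,du,\qquad0\ls\lambda\ls1.
\]
This function is concave with $\varphi'(0)=\frac x2-\frac13\ls0$, so it is non-increasing. The logarithms of the products \eqref{gammaprod} and \eqref{prodformula} converge uniformly for $0\ls u\ls1$, and the $n$-th factor of \eqref{gammaprod} equals $1+\frac{u(x-u)}{n(n+x)}$. Therefore
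\begin{align*}
\int_0^1\log\frac{Q_k(\delta_{k-1}u)}{P_{q_k-1}}\,du=\sum_{n=1}^\infty\varphi(\lambda_n)&\gs\sum_{n=1}^\infty\varphi\Big(\frac1{n(n+x)}\Big)\\
&=\int_0^1\log\frac{\Gamma(1+x)}{\Gamma(1+u)\Gamma(1+x-u)}\,du.
\end{align*}
By \eqref{raabe}, applied at $1$ and at $x$, the last integral equals
\[
\log\Gamma(1+x)-\big(\tfrac12\log2\pi-1\big)-\big(\tfrac12\log2\pi+x\log x-x\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Write $x=x_k$. The integral of $\log\lvert2\sin\pi t\rvert$ over $\mathbb R/\mathbb Z$ vanishes. Splitting it along the arcs of Lemma \ref{tiling} gives the identity on which the proof rests:
\[
\int_0^{\delta_{k-1}}\log\big(2\sin(\pi t)\,Q_k(t)\big)\,dt+\int_0^{\delta_k}\log\big(2\sin(\pi t)\,Q_{k-1}(t)\big)\,dt=0.
\]
Here the factors $2\sin(\pi t)$ come from the two arcs with $r=0$. After division by $\delta_{k-1}$, the identity reads
\begin{equation}\label{identity}
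A+xB=0,
\end{equation}
where
\begin{align*}
A&:=\int_0^1\log\big(2\sin(\pi\delta_{k-1}u)\big)\,du+\int_0^1\log Q_k(\delta_{k-1}u)\,du,\\
B&:=\int_0^1\log\big(2\sin(\pi\delta_ku)\big)\,du+\int_0^1\log Q_{k-1}(\delta_ku)\,du.
\end{align*}

(i) By \eqref{cf2} we have $\delta_{k-1}<1/q_k\ls1/2$, so $\log(2\sin\pi t)=\log(2\pi t)+\mathcal O(q_k^{-2})$ for $0<t\ls\delta_{k-1}$. The first integrals in $A$ and $B$ are thus $\log(2\pi\delta_{k-1})-1$ and $\log(2\pi\delta_k)-1$, up to $\mathcal O(q_k^{-2})$. Moreover, $P_{q_j}=2\sin(\pi\delta_j)P_{q_j-1}$ gives
\[
\log P_{q_j-1}=\log P_{q_j}-\log(2\pi\delta_j)+\mathcal O(q_k^{-2}),\qquad j\in\{k-1,k\}.
\]
Using Lemma \ref{bounds}(iii), $\delta_{k-1}/\delta_k=1/x$ and $\Gamma(1+x)=x\Gamma(x)$, we obtain
\[
A\gs\log P_{q_k}+\log\frac{\Gamma(x)}{2\pi}+x-x\log x+\mathcal O(q_k^{-2}).
\]
Since $\delta_k<\delta_{k-1}$, Lemma \ref{bounds}(i) with $k-1$ in place of $k$ shows that
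\[
B\gs\log P_{q_{k-1}}+\log x-1+\mathcal O(q_k^{-2}).
\]
When we insert these two bounds into \eqref{identity}, the terms $x-x\log x$ cancel, and we are left with the claimed inequality
\[
0\gs\log P_{q_k}+x\log P_{q_{k-1}}+\log\frac{\Gamma(x)}{2\pi}+\mathcal O(q_k^{-2}).
\]

(ii) From $\sin\pi t\ls\pi t$ and Lemma \ref{bounds}(ii), applied to $k$ and to $k-1$, we get
\[
A\ls\log\big(2\pi\delta_{k-1}P_{q_k-1}\big),\qquad B\ls\log\big(2\pi\delta_kP_{q_{k-1}-1}\big).
\]
By \eqref{identity}, at least one of $A$ and $B$ is non-negative. The claim follows because $\delta_{k-1}<1/q_k$ and $\delta_k<1/q_{k-1}$ by \eqref{cf2}.
\end{proof}

\end{document}
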